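\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sn}{\mathfrak S}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\begin{document}
\title{On monomial characters of Kazhdan-Lusztig elements in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haiman conjectured in 1993 that the monomial characters of the Iwahori-Hecke algebra of type $A$ take values in $\N[q]$ on the Kazhdan-Lusztig basis. We prove this for all permutations when the character is labeled by a two-row partition or by a rectangle. A dual vertex operator splits off one part of the partition, and the twisted trace of a Soergel bimodule at a root of unity detects another. The character values then become graded dimensions. As an application, the positivity conjecture holds for all partitions when the permutation has no increasing subsequence of length four.
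\end{abstract}

\maketitle

\section{Introduction}

Let $H_n=H_n(q)$ be the Iwahori-Hecke algebra of the symmetric group $\Sn_n$ over $\C(q)$. Its generators $T_1,\ldots,T_{n-1}$ satisfy the braid relations and $(T_i-q)(T_i+1)=0$. Besides the standard basis $T_w$ it has the Kazhdan-Lusztig basis \cite{KL}, which we normalize as
\[
K_w=q^{\ell(w)/2}C'_w=\sum_{y\le w}P_{y,w}(q)T_y .
\]
The irreducible characters $\chi^\la$, $\la\vdash n$, are labeled so that $\chi^{(n)}(T_w)=q^{\ell(w)}$. Passing from the Schur functions $s_\la$ to the complete symmetric functions $h_\la$ defines the \emph{monomial characters} $\phi^\la$:
\begin{equation}\label{e:ch}
\ch(X)=\sum_{\la\vdash n}\chi^\la(X)s_\la=\sum_{\la\vdash n}\phi^\la(X)h_\la,\qquad X\in H_n .
\end{equation}
Haiman \cite{Ha} proved that $\chi^\la(K_w)\in\N[q]$. He conjectured the stronger statement
\begin{equation}\label{e:conj}
\phi^\la(K_w)\in\N[q]\qquad\text{for all }\la\vdash n,\ w\in\Sn_n,
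\end{equation}
and also that these polynomials are unimodal.

Most of the work on \eqref{e:conj} concerns permutations with smooth Schubert varieties. For these, $\ch(K_w)$ is a chromatic quasisymmetric function up to the standard involution \cite{CHSS,SW}. Hikita \cite{Hi} showed that $\phi^\la(K_w)$ is then nonnegative at every real $q>0$, which proves the Stanley-Stembridge conjecture. Earlier results in this setting include two-row partitions at $q=1$ \cite{AN2,RS} and graphs of independence number two or three \cite{HP,CH}. Stembridge's conjecture on monomial characters \cite{St} is another consequence of \eqref{e:conj}, and its two-row case was recently settled by Ganesh and Nguyen \cite{GN}. Much less is known for general $w$. The reduction to smooth permutations that Haiman proposed is false \cite{AN1}. For rectangles, Stembridge \cite{St} has a formula at $q=1$ in terms of products of minors. The closest result to ours is the recent proof of \eqref{e:conj} for hooks \cite{Hook}.

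In this paper we prove \eqref{e:conj} for every $w$ when $\la$ has at most two rows (Theorem \ref{t:two}) and when $\la$ is a rectangle (Theorem \ref{t:rect}). We deduce \eqref{e:conj} for every $\la$ when $w$ avoids the pattern $1234$ (Theorem \ref{t:1234}). The conjecture in full remains open, and we do not prove unimodality.

One step of our argument resembles the method of Jing and Liu \cite{JL} for the irreducible characters. They remove one row of $\la$ with the dual vertex operator $S^*(z)$. They then return to Hecke characters by a generalized Newton formula, which relates $S^*(z)$ to the Hall-Littlewood operator $Q(z)$ with parameter $t$. This formula appears twice below. At $t=q^{-1}$ it splits $\phi^\la$ into terms in which one part of $\la$ is marked. With $t$ independent of $q$, it identifies the ideal generated by the coefficients of $Q(z)-1$, and this ideal defines the twisted trace of a parabolic Soergel bimodule. The formula has denominators $t^m-1$, so the trace has torsion at a primitive $d$th root of unity. The torsion detects the parts of size at least $d$.

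Several ingredients come from elsewhere. For Hessenberg varieties the splitting by a marked part is due to Abreu and Nigro \cite{AN2}. The twisted trace is the quantum Hochschild homology of Beliakova, Putyra and Wehrli \cite{BPW}, which was applied to Soergel bimodules in \cite{BPRW}. A power of the variable on a marked strand is used by Robert and Wagner \cite{RW} to define $\mathfrak{gl}_0$ homology, which corresponds to the one-row case. The new step is to draw positivity from the behavior of the trace at roots of unity.

Section 2 introduces the marked characters and shows that they are determined by their values on parabolic elements. Section 3 realizes certain sums of them as graded dimensions and proves the two-row formula. Section 4 gives applications, and Section 5 treats rectangles.

\section{Vertex operators and the marked characters $\phi^{\nu,a}$}

Let $\Lambda=\bigoplus_m\Lambda^m$ be the ring of symmetric functions over $\C(q)$, with the notation of \cite{Mac}. Then $\phi^\la(X)=\langle\ch(X),m_\la\rangle$. We set $h_j=0$ for $j<0$. Compositions $\alpha\models n$ have positive parts, and $l(\alpha)$ is the number of parts. Write
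\[
[m]=1+q+\cdots+q^{m-1},\qquad [m]!=[1][2]\cdots[m],\qquad [\alpha]!=\prod_i[\alpha_i]! .
\]

Following \cite{JL}, consider the vertex operators
\begin{align*}
S^*(z)&=\exp\Big(-\sum_{r\ge1}\frac{p_r}{r}z^r\Big)\exp\Big(\sum_{r\ge1}\frac{\partial}{\partial p_r}z^{-r}\Big)=\sum_{r\in\mathbb Z}S^*_rz^{-r},\\
Q(z)&=\exp\Big(\sum_{r\ge1}\frac{1-t^r}{r}p_rz^r\Big)=\sum_{r\ge0}q_r(t)z^r .
\end{align*}
We have $S^*_{-r}.1=(-1)^re_r$ for $r\ge0$, and $S^*(z).1$ is the inverse of $\sum_rh_rz^r$. The generalized Newton formula is
\begin{equation}\label{e:newton}
S^*(tz).1=Q(z)S^*(z).1 .
\end{equation}
Put $\tilde q_r=q^r(q-1)^{-1}q_r(q^{-1})$ for $r\ge1$. Taking $t=q^{-1}$ in \eqref{e:newton} and replacing $z$ by $qz$, we obtain
\begin{equation}\label{e:newton2}
\sum_{j=1}^ah_{a-j}\tilde q_j=[a]h_a .
\end{equation}

We regard $H_m$ as the subalgebra of $H_n$ generated by $T_1,\ldots,T_{m-1}$, with $H_0=H_1=\C(q)$. These algebras are split semisimple, so $\ch$ induces an isomorphism $H_m/[H_m,H_m]\to\Lambda^m$. For $\alpha\models n$ let $K_\alpha=\sum_{y\in\Sn_\alpha}T_y$, where $\Sn_\alpha$ is the Young subgroup. The idempotent $K_\alpha/[\alpha]!$ generates the permutation module of type $\alpha$, so Young's rule gives
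\begin{equation}\label{e:par}
\ch(K_\alpha)=[\alpha]!\,h_\alpha .
\end{equation}

For $1\le j\le n$ put $\gamma_j=T_{n-j+1}\cdots T_{n-1}$, with $\gamma_1=1$. This element commutes with $H_{n-j}$. By Ram's Frobenius formula \cite{Ram}, $\ch(T_\sigma)=\prod_i\tilde q_{\alpha_i}$ when $\sigma$ is a Coxeter element of $\Sn_\alpha$. Such elements span $H_{n-j}$ modulo commutators, and therefore
\begin{equation}\label{e:ram}
\ch(X\gamma_j)=\ch(X)\,\tilde q_j,\qquad X\in H_{n-j}.
\end{equation}

Let $\overline H_n=H_n/[H_{n-1},H_n]$, a quotient of vector spaces, and write $\equiv$ for equality in $\overline H_n$. A \emph{marked trace} is a linear form on $\overline H_n$. Equivalently, it is a linear form $\theta$ on $H_n$ with $\theta(T_iX)=\theta(XT_i)$ for all $X$ and all $i\le n-2$.

\begin{lem}\label{l:cocenter}
The map $(X_j)_j\mapsto\sum_jX_j\gamma_j$ induces an isomorphism
\[
\bigoplus_{j=1}^nH_{n-j}/[H_{n-j},H_{n-j}]\longrightarrow\overline H_n .
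\]
\end{lem}
\begin{proof}
The map is well defined because $\gamma_j$ commutes with $H_{n-j}$. We prove surjectivity by induction on $n$, the case $n=1$ being trivial. We have $H_n=H_{n-1}+H_{n-1}T_{n-1}H_{n-1}$, and $XT_{n-1}Y\equiv YXT_{n-1}$ for $X,Y\in H_{n-1}$. So $\overline H_n$ is spanned by $H_{n-1}$ and $H_{n-1}T_{n-1}$. Since $T_{n-1}$ commutes with $H_{n-2}$, right multiplication by $T_{n-1}$ induces a map $\overline H_{n-1}\to\overline H_n$. It carries the $j$th summand for $n-1$ to the $(j+1)$st summand for $n$, which completes the induction.

The source has dimension $\sum_{j=1}^np(n-j)$, where $p$ is the partition function. This counts pairs formed by a partition $\la\vdash n$ and one of its distinct part sizes. It therefore also counts pairs $\mu\subset\la$ with $\mu\vdash n-1$ and $\la\vdash n$. Let $\epsilon_\mu\in H_{n-1}$ and $\epsilon_\la\in H_n$ be the primitive central idempotents. Each such pair gives a marked trace $X\mapsto\chi^\la(\epsilon_\mu X)$. Evaluation at the products $\epsilon_\mu\epsilon_\la$ shows that these are linearly independent. Hence the surjection is an isomorphism.
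\end{proof}

For $X\equiv\sum_jX_j\gamma_j$ with $X_j\in H_{n-j}$, set $c_j(X)=\ch(X_j)\in\Lambda^{n-j}$. We define symmetric functions $G_a(X)\in\Lambda^{n-a}$ and marked traces $\phi^{\nu,a}$ by
\begin{equation}\label{e:G}
G_a(X)=\sum_{j=a}^n(S^*_{a-j}.1)\,c_j(X)=\sum_{\nu\vdash n-a}\phi^{\nu,a}(X)h_\nu,\qquad 1\le a\le n .
\end{equation}
We call $\phi^{\nu,a}$ a \emph{marked character}. The first equality in \eqref{e:G} is inverted by
\begin{equation}\label{e:inv}
c_j(X)=\sum_{a=j}^nh_{a-j}G_a(X).
\end{equation}

\begin{prop}\label{p:split}
For $X\in H_n$ we have $\ch(X)=\sum_{a=1}^n[a]h_aG_a(X)$. Consequently
\begin{equation}\label{e:split}
\phi^\la=\sum_a[a]\,\phi^{\la\setminus a,\,a},
\end{equation}
where $a$ runs over the distinct parts of $\la$, and $\la\setminus a$ is $\la$ with one part $a$ removed.
\end{prop}
\begin{proof}
By \eqref{e:ram}, $\ch(X)=\sum_j\tilde q_jc_j(X)$. Substitute \eqref{e:inv} and apply \eqref{e:newton2}. Taking the coefficient of $h_\la$ gives \eqref{e:split}.
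\end{proof}

\begin{prop}\label{p:values}
Let $\alpha=(\beta,m)\models n$, where $m$ is the last part. Then
\begin{equation}\label{e:values}
G_a(K_\alpha)=\delta_{a,m}\,[\beta]!\,[m-1]!\,h_\beta .
\end{equation}
Two marked traces that agree on all $K_\alpha$, $\alpha\models n$, are equal.
\end{prop}
\begin{proof}
We show by induction on $m$ that
\begin{equation}\label{e:cj}
c_j(K_\alpha)=[\beta]!\,[m-1]!\,h_\beta h_{m-j}.
\end{equation}
If $m=1$, then $K_\alpha=K_\beta\in H_{n-1}$ and this is \eqref{e:par}. Let $m>1$ and $\alpha^-=(\beta,m-1)$. Since $T_iK_{\alpha^-}=qK_{\alpha^-}$ for $n-m+1\le i\le n-2$, we have
\begin{align*}
K_\alpha&=K_{\alpha^-}(1+T_{n-1}+T_{n-1}T_{n-2}+\cdots+T_{n-1}\cdots T_{n-m+1})\\
&\equiv K_{\alpha^-}+[m-1]K_{\alpha^-}T_{n-1}.
\end{align*}
Thus $c_1(K_\alpha)=\ch(K_{\alpha^-})$ and $c_{j+1}(K_\alpha)=[m-1]c_j(K_{\alpha^-})$, with the right sides computed in $H_{n-1}$. This proves \eqref{e:cj}. Now \eqref{e:values} follows from $\sum_i(-1)^ie_ih_{m-a-i}=\delta_{a,m}$.

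By Lemma \ref{l:cocenter} and \eqref{e:inv}, the map $X\mapsto(G_a(X))_a$ is an isomorphism from $\overline H_n$ to $\bigoplus_a\Lambda^{n-a}$. By \eqref{e:values} the images of the $K_\alpha$ span the target. So the $K_\alpha$ span $\overline H_n$.
\end{proof}

\begin{exmp}
For the singular permutation $w=3412$ we have
\[
K_w=(1+T_2)(1+T_1)(1+T_3)(1+T_2)\equiv[2]Y,
\]
where $Y=(1+T_1)(1+T_2)(1+T_3)$. The functions $c_1(Y),\ldots,c_4(Y)$ are $[3]h_3+qh_2h_1$, $[2]h_2$, $h_1$, $1$. By \eqref{e:G}, the functions $G_1(Y),\ldots,G_4(Y)$ are $q[2]h_3$, $qh_2$, $0$, $1$. Therefore
\[
\ch(K_{3412})=[2][4]h_4+q[2]^2h_3h_1+q[2]^2h_2^2 .
\]
\end{exmp}

\section{Twisted traces and the two-row formula}

Let $R=\C[x_1,\ldots,x_n]$ with $\deg x_i=1$. In this section and in Section 5, $e_j$ denotes the elementary symmetric polynomial in $x_1,\ldots,x_n$. We view an $R$-bimodule as a $\C[x,y]$-module, where $x_i$ and $y_i$ are left and right multiplication by the $i$th variable. For a finite-dimensional graded space $U$ write $\dim_qU=\sum_iq^i\dim U_i$.

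Let $B_i=R\otimes_{R^{s_i}}R$, where $s_i=(i,i+1)$. A \emph{Soergel bimodule} is a graded direct summand of a finite direct sum of shifts of bimodules $B_{i_1}\otimes_R\cdots\otimes_RB_{i_r}$. It is free of finite rank on each side, and $f(x)=f(y)$ on it for every symmetric polynomial $f$. We use the following theorem of Soergel \cite{So}, see also \cite{EW}.

\begin{prop}\label{p:soergel}
The split Grothendieck ring of Soergel bimodules is isomorphic to the $\mathbb Z[q^{\pm1}]$-span of the $T_w$ in $H_n$. Raising degrees by one corresponds to multiplication by $q$, and $B_i$ has class $1+T_i$. For each $w\in\Sn_n$ there is a Soergel bimodule $B_w$ of class $K_w$, concentrated in nonnegative degrees. For $\alpha\models n$, the bimodule $B_\alpha=R\otimes_{R^{\Sn_\alpha}}R$ is a Soergel bimodule of class $K_\alpha$.
\end{prop}

Fix $d\ge1$ and a primitive $d$th root of unity $\zeta$. Let $\OO$ be the localization of $\C[t]$ at the maximal ideal generated by $\pi=t-\zeta$. For $j\ge1$, the element $1-t^j$ is a unit of $\OO$ if $d\nmid j$, and is a unit times $\pi$ if $d\mid j$. The \emph{twisted trace} of a Soergel bimodule $B$ is
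\[
M(B)=(\OO\otimes_\C B)\Big/\sum_{i=1}^n(x_i-ty_i)(\OO\otimes_\C B).
\]
It is a finitely generated graded module over $\OO[x]$, where $\OO$ has degree zero.

\begin{lem}\label{l:rotate}
For $1\le i\le n-1$, the modules $M(B\otimes_RB_i)$ and $M(B_i\otimes_RB)$ are isomorphic as graded $\OO\otimes R^{s_i}$-modules.
\end{lem}
\begin{proof}
The module $M(B\otimes_RB_i)$ is the quotient of $\OO\otimes B\otimes_\C B_i$ by the relations
\[
bx_j\otimes b'=b\otimes x_jb',\qquad x_jb\otimes b'=t\,b\otimes b'x_j .
\]
For homogeneous $b'$ set $\rho(b\otimes b')=t^{-\deg b'}\,b'\otimes b$. Up to powers of $t$, this bijection turns the two relations into
\[
t\,b'\otimes bx_j=x_jb'\otimes b,\qquad b'\otimes x_jb=b'x_j\otimes b,
\]
which define $M(B_i\otimes_RB)$. So $\rho$ induces a graded $\OO$-linear isomorphism. If $f\in R^{s_i}$, then $b'\otimes fb=b'f\otimes b=fb'\otimes b$ in $B_i\otimes_RB$. Hence $\rho$ commutes with left multiplication by $f$.
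\end{proof}

Let $M(B)_{\rm tor}$ be the $\OO$-torsion submodule, and put
\[
V(B)=M(B)\big/\big(M(B)_{\rm tor}+\pi M(B)\big).
\]
On $M(B)$ we have $e_j(x)=t^je_j(y)=t^je_j(x)$. So $e_j$ acts as zero on $V(B)$ for $j\ge1$, and $V(B)$ is finite-dimensional. For $k\ge0$ let $V_k(B)$ be the image in $V(B)$ of
\[
\{u\in M(B)\mid e_ju=0\text{ for all }j>dk\},
\]
and let $V_{-1}(B)=0$. This is an increasing filtration by graded $R$-submodules. Write $W_k(B)=V_k(B)/V_{k-1}(B)$.

For a composition or partition $\alpha$ define
\[
\kappa_d(\alpha)=\sum_i\lfloor\alpha_i/d\rfloor .
\]
Let $\alpha\models n$, and let $e^{(i)}_j$, $1\le j\le\alpha_i$, be the elementary symmetric polynomials in the $i$th block of variables. They freely generate $R^{\Sn_\alpha}$, over which $R$ is free of graded rank $[\alpha]!$. Put
\[
P_\alpha=\C\big[e^{(i)}_j:d\mid j\big],\qquad
R_\alpha=R\big/\big(e^{(i)}_j:d\nmid j\big),\qquad
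C_\alpha=R\big/\big(\text{all }e^{(i)}_j\big).
\]
Then $R_\alpha$ is a free $P_\alpha$-module of graded rank $[\alpha]!$.

\begin{lem}\label{l:parabolic}
The graded $R$-module $W_k(B_\alpha)$ is $C_\alpha$ if $k=\kappa_d(\alpha)$, and is zero otherwise.
\end{lem}
\begin{proof}
The bimodule $B_\alpha$ is the quotient of $\C[x,y]$ by the elements $e^{(i)}_j(x)-e^{(i)}_j(y)$. Eliminating $y=t^{-1}x$ gives
\begin{equation}\label{e:Malpha}
M:=M(B_\alpha)=\OO[x]\big/\big((1-t^j)e^{(i)}_j\big).
\end{equation}
By \eqref{e:newton}, these relations say exactly that $Q(z)=1$ in each block of variables. Let $\mathfrak m$ be the ideal of $P_\alpha$ spanned by its elements of positive degree. Then \eqref{e:Malpha} reads
\[
M=(\OO\otimes R_\alpha)\big/\pi\mathfrak m(\OO\otimes R_\alpha).
\]
The submodule $\mathfrak mM$ is killed by $\pi$, and $M/\mathfrak mM=\OO\otimes C_\alpha$ is torsion free. Hence $M_{\rm tor}=\mathfrak mM$ and $V(B_\alpha)=C_\alpha$. Moreover $M/\pi M=R_\alpha$.

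Let $\kappa=\kappa_d(\alpha)$. In $R_\alpha[z]$ we have, with $e_0=e_0^{(i)}=1$,
\begin{equation}\label{e:product}
\sum_je_jz^j=\prod_i\ \sum_{j=0}^{\lfloor\alpha_i/d\rfloor}e^{(i)}_{dj}z^{dj}.
\end{equation}
So $e_jM=0$ for $j>d\kappa$, and $V_k(B_\alpha)=C_\alpha$ for $k\ge\kappa$. By \eqref{e:product}, $e_{d\kappa}$ acts on $R_\alpha$ as a nonzero element of the domain $P_\alpha$, hence injectively. Thus $e_{d\kappa}u=0$ forces $u\in\pi M$, and $V_k(B_\alpha)=0$ for $k<\kappa$.
\end{proof}

The marked part is detected by the variable $x_n$. For a finite-dimensional graded $\C[x_n]$-module $U$ and $a\ge1$, set
\[
J_a(U)=\ker x_n^a\big/\big(\ker x_n^{a-1}+x_n\ker x_n^{a+1}\big),
\]
with the kernels taken in $U$. Then $J_a(\C[x_n]/(x_n^m))$ is $\C$ in degree zero if $m=a$, and is zero otherwise.

Let $\alpha=(\beta,m)$. Then $C_\alpha=C_\beta\otimes C_{(m)}$, where $C_{(m)}$ is the coinvariant algebra of the last $m$ variables. In $C_{(m)}$ we have $x_n^m=0$, and the monomials $\prod_{i=1}^mx_{n-m+i}^{r_i}$ with $0\le r_i<i$ form a basis. So $C_\alpha$ is free over $\C[x_n]/(x_n^m)$ of graded rank $[\beta]![m-1]!$, and
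\begin{equation}\label{e:jordan}
\dim_qJ_a(C_\alpha)=\delta_{a,m}\,[\beta]!\,[m-1]! .
\end{equation}

\begin{thm}\label{t:marked}
Let $d\ge1$, $1\le a\le n$, $r\ge0$ and $k=r+\lfloor a/d\rfloor$. For every $w\in\Sn_n$,
\begin{equation}\label{e:marked}
\sum_{\substack{\nu\vdash n-a\\ \kappa_d(\nu)=r}}\phi^{\nu,a}(K_w)=\dim_qJ_a\big(W_k(B_w)\big)\in\N[q].
\end{equation}
\end{thm}
\begin{proof}
The assignment $B\mapsto J_a(W_k(B))$ respects isomorphisms, direct sums and shifts. By Proposition \ref{p:soergel} there is a linear form $\theta$ on $H_n$ whose value on the class of $B$ is $\dim_qJ_a(W_k(B))$.

The space $J_a(W_k(B))$ depends only on the structure of $M(B)$ as a graded module over $\OO[e_1,\ldots,e_n,x_n]$. For $i\le n-2$ this ring lies in $\OO\otimes R^{s_i}$. Lemma \ref{l:rotate} therefore gives $\theta(X(1+T_i))=\theta((1+T_i)X)$ when $X$ is the class of a bimodule, and then for all $X$ by linearity. So $\theta$ is a marked trace.

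Let $\alpha=(\beta,m)$. By Lemma \ref{l:parabolic} and \eqref{e:jordan}, $\theta(K_\alpha)$ equals $[\beta]![m-1]!$ if $m=a$ and $\kappa_d(\beta)=r$, and is zero otherwise. By \eqref{e:values}, the sum of marked characters in \eqref{e:marked} has the same value on $K_\alpha$. The two marked traces are equal by Proposition \ref{p:values}, and we evaluate them at $K_w$.
\end{proof}

For a two-row partition we can choose $d$ so that the sum in \eqref{e:marked} has a single term. For $a,b\ge1$ with $a+b=n$, let $U_{a,b}(w)$ be the graded space $J_a(W_{\lfloor n/b\rfloor}(B_w))$, formed with $d=b$.

\begin{thm}\label{t:two}
Let $w\in\Sn_n$ and $a+b=n$ with $a\ge b\ge1$. Then
\[
\phi^{(a,b)}(K_w)=
\begin{cases}
[a]\dim_qU_{a,b}(w)+[b]\dim_qU_{b,a}(w),&a>b,\\[2pt]
[a]\dim_qU_{a,a}(w),&a=b.
\end{cases}
\]
For every partition $\la\vdash n$ with at most two parts, $\phi^\la(K_w)\in\N[q]$.
\end{thm}
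\begin{proof}
The only partition $\nu\vdash b$ with $\kappa_b(\nu)=1$ is $(b)$. Theorem \ref{t:marked} with $d=b$ and $r=1$ thus gives $\phi^{(b),a}(K_w)=\dim_qU_{a,b}(w)$. In the same way $\phi^{(a),b}(K_w)=\dim_qU_{b,a}(w)$. The formula follows from \eqref{e:split}. For one row we have $\phi^{(n)}=[n]\phi^{\emptyset,n}$, and Theorem \ref{t:marked} applies with $a=n$ and $r=0$.
\end{proof}

\begin{exmp}
Let $n=3$, $w=s_1s_2$ and $d=2$, so that $\pi=t+1$. Then $B_w=B_1\otimes_RB_2$ and
\[
M(B_w)=\OO[x_1,x_2,x_3]\big/\big(e_1,\ x_1(x_1-tx_2),\ x_3(x_2-tx_3)\big).
\]
Modulo $\pi$ this is $\C[x_1,x_3]/(x_1x_3)$, on which $e_2$ acts injectively. So $V_0(B_w)=0$. The torsion is generated by $x_1^2-tx_3^2$, and
\[
W_1(B_w)=\C[x_1,x_3]/(x_1x_3,\ x_1^2+x_3^2).
\]
Here $x_3$ has a Jordan block of size three generated by $1$, and one of size one generated by $x_1$. Hence $\phi^{\emptyset,3}(K_w)=1$, $\phi^{(1),2}(K_w)=0$ and $\phi^{(2),1}(K_w)=q$. This agrees with $\ch(K_w)=[3]h_3+qh_2h_1$.
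\end{exmp}

\section{Applications of the two-row formula}

Call $f\in\Lambda^m$ \emph{positive} if $\langle\ch(K_w),f\rangle\in\N[q]$ for all $w\in\Sn_m$. Thus \eqref{e:conj} says that every $m_\la$ is positive. The function $e_m$ is positive, because the sign character takes the value $1$ on $K_w$ if $w$ is the identity and $0$ otherwise.

We need two known facts, which are used only in this section.
\begin{enumerate}
\item[(F1)] A product of positive symmetric functions is positive \cite[Corollary 3.3]{Hook}. This comes from a graded form of the theorem of Billey and Braden \cite{BB}.
\item[(F2)] If $w$ has no increasing subsequence of length $r+1$, then $K_w$ lies in the two-sided ideal of $H_n$ generated by the $K_\alpha$ with $l(\alpha)\le r$. This is part of the description of the Kazhdan-Lusztig cell ideals by Robinson-Schensted shapes and dominance order, see \cite{Ge}.
\end{enumerate}

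\begin{thm}\label{t:1234}
Let $r\ge2$, and suppose that $w\in\Sn_n$ has no increasing subsequence of length $r+1$. Then $\phi^\la(K_w)\in\N[q]$ for every partition $\la=(a,b,c^{r-2})$ of $n$ with $a\ge b\ge c\ge0$. In particular, if $w$ avoids the pattern $1234$, then $\phi^\la(K_w)\in\N[q]$ for all $\la\vdash n$.
\end{thm}
\begin{proof}
Let $l(\alpha)\le r<l(\mu)$. By \eqref{e:par}, the idempotent $K_\alpha/[\alpha]!$ has trace zero on the irreducible module labeled by $\mu$, so it acts there as zero. By (F2), $\ch(K_w)$ is a combination of the $s_\mu$ with $l(\mu)\le r$. The Jacobi-Trudi formula then gives
\begin{equation}\label{e:vanish}
\phi^\mu(K_w)=0\qquad\text{if }l(\mu)>r .
\end{equation}

The function $f=e_r^{\,c}\,m_{(a-c,b-c)}$ is positive by Theorem \ref{t:two} and (F1). It coincides with $m_\la$ in $r$ variables, so $f-m_\la$ is a combination of the $m_\mu$ with $l(\mu)>r$. By \eqref{e:vanish}, $\phi^\la(K_w)=\langle\ch(K_w),f\rangle\in\N[q]$. For $r=3$, every partition either has the form $(a,b,c)$ or is covered by \eqref{e:vanish}.
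\end{proof}

For arbitrary $w$, the proof of the two-row formula also gives positivity for many sums of monomial characters.

\begin{cor}
For all $d\ge1$, $k\ge0$ and $w\in\Sn_n$,
\[
\sum_{\la\vdash n,\ \kappa_d(\la)=k}\phi^\la(K_w)\in\N[q].
\]
\end{cor}
\begin{proof}
By \eqref{e:split} the sum equals $\sum_a[a]\sum_\nu\phi^{\nu,a}(K_w)$, where $\nu\vdash n-a$ and $\kappa_d(\nu)=k-\lfloor a/d\rfloor$. Each inner sum is empty or is covered by Theorem \ref{t:marked}.
\end{proof}

For $k=0$ the sum runs over the partitions with all parts smaller than $d$. For $n=dk$ it runs over those with all parts divisible by $d$.

\section{The rectangular formula}

Let $n=dk$ with $k\ge2$, and let $\zeta$ be a primitive $d$th root of unity. To single out $(d^k)$ among the partitions with parts divisible by $d$, we use the higher homology of the twisted trace at $t=\zeta$.

For a Soergel bimodule $B$ let $\Kos(B)=B\otimes\bigwedge(\theta_1,\ldots,\theta_n)$ be the Koszul complex with $\partial\theta_i=x_i-\zeta y_i$. We give $\theta_i$ internal degree $1$ and write $\mathsf H_j(B)$ for the $j$th homology. On homology $x_i=\zeta y_i$, so $e_j$ acts as zero when $d\nmid j$. Hence $\mathsf H_j(B)$ is a finitely generated graded module over
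\[
P=\C[e_d,e_{2d},\ldots,e_{kd}].
\]

For a homogeneous polynomial $f$, choose homogeneous polynomials $D_if$ with
\begin{equation}\label{e:D}
f(x)-f(y)=\sum_iD_if(x,y)\,(x_i-y_i).
\end{equation}
Necessarily $D_if(x,x)=\partial f/\partial x_i$. For $1\le m\le k$ put
\[
\omega_m=\sum_iD_ie_{md}(x,\zeta y)\,\theta_i .
\]
Then $\partial\omega_m=e_{md}(x)-e_{md}(y)$ acts as zero on $B$. So multiplication by $\omega_m$ acts on the homology of $\Kos(B)$, and we may define the graded $P$-module
\[
N(B)=\mathsf H_k(B)\big/\omega_1\cdots\omega_k\,\mathsf H_0(B).
\]

\begin{lem}\label{l:rotate2}
For Soergel bimodules $B$ and $B'$, the graded $P$-modules $N(B\otimes_RB')$ and $N(B'\otimes_RB)$ are isomorphic.
\end{lem}
\begin{proof}
Write $x,y$ for the variables acting on $B$, and $x',y'$ for those acting on $B'$. Let $L$ be the Koszul complex on $B\otimes_\C B'$ with generators $\theta_i,\eta_i$, where
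\[
\partial\theta_i=x_i-\zeta y_i',\qquad\partial\eta_i=x_i'-y_i .
\]
Since $B$ is free on each side, each of these two sequences is regular on $B\otimes_\C B'$. This gives two quasi-isomorphisms. The first is $L\to\Kos(B\otimes_RB')$, with $\eta_i\mapsto0$. The second is $L\to\Kos(B'\otimes_RB)$, with
\[
b\otimes b'\mapsto\zeta^{-\deg b'}b'\otimes b,\qquad\theta_i\mapsto0,\qquad\eta_i\mapsto\zeta^{-1}\theta_i .
\]
Under the second map, $x'$ becomes $\zeta^{-1}$ times the left action and $y$ becomes the right action. Both maps are $P$-linear when $P$ acts on $L$ through $x$. Now let
\[
\Omega_m=\sum_iD_ie_{md}(x,\zeta y')\,\theta_i+\sum_iD_ie_{md}(x',y)\,\eta_i .
\]
Its differential $e_{md}(x)-e_{md}(y')+e_{md}(x')-e_{md}(y)$ acts as zero on $B\otimes_\C B'$. The first map carries multiplication by $\Omega_m$ to multiplication by $\omega_m$. By homogeneity, the second carries it to multiplication by $\zeta^{-md}\omega_m=\omega_m$. The lemma follows.
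\end{proof}

Let $v_1,\ldots,v_k$ be variables of degree $d$, and identify $P$ with $\C[v]^{\Sn_k}$ by $e_{md}\mapsto e_m(v)$. Let $\Delta=\prod_{i<j}(v_i-v_j)$. For $\beta\models k$ write $\Delta=\Delta_\beta\delta_\beta$, where $\Delta_\beta$ collects the factors with $i$ and $j$ in the same block of $\beta$. Put $A_\beta=\C[v]^{\Sn_\beta}$. Both $\delta_\beta$ and $\Delta_\beta^2$ lie in $A_\beta$.

\begin{lem}\label{l:N}
Let $\alpha\models n$. If some part of $\alpha$ is not divisible by $d$, then $N(B_\alpha)=0$. If $\alpha=d\beta$, then $N(B_\alpha)$ is a direct sum of shifts of the $P$-module $A_\beta/(\delta_\beta)$, with graded multiplicity $q^s[\alpha]!$, where $s=d\sum_i\binom{\beta_i+1}{2}$.
\end{lem}
\begin{proof}
List the polynomials $e^{(i)}_j$ as $u_1,\ldots,u_n$, and let $I$ be the set of indices $l$ with $d\mid\deg u_l$. Then $|I|=\kappa_d(\alpha)$. Consider the differential graded algebra
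\[
L_\alpha=\C[x,y]\otimes\textstyle\bigwedge(\theta_1,\ldots,\theta_n,\xi_1,\ldots,\xi_n),
\]
with $\partial\theta_i=x_i-\zeta y_i$, $\partial\xi_l=u_l(x)-u_l(y)$ and $\deg\xi_l=\deg u_l$. Each of the two sequences is regular in $\C[x,y]$. So $\xi_l\mapsto0$ is a quasi-isomorphism onto $\Kos(B_\alpha)$. Likewise $\theta_i\mapsto0$, $y\mapsto\zeta^{-1}x$ is a quasi-isomorphism onto the Koszul complex of the elements $(1-\zeta^{-\deg u_l})u_l$ of $R$. These elements vanish for $l\in I$, and the others form a regular sequence. Killing $u_l$ and $\xi_l$ for $l\notin I$, we obtain a quasi-isomorphism of algebras
\[
\psi:L_\alpha\longrightarrow R_\alpha\otimes\textstyle\bigwedge(\xi_l:l\in I),
\]
where the target has zero differential. This identifies the homology of $\Kos(B_\alpha)$. If some part of $\alpha$ is not divisible by $d$, then $|I|<k$ and $\mathsf H_k(B_\alpha)=0$.

Let $\alpha=d\beta$, so that $|I|=k$. Then $\mathsf H_0(B_\alpha)=R_\alpha$, and $\mathsf H_k(B_\alpha)$ is free over $R_\alpha$ on $\prod_{l\in I}\xi_l$, which has degree $s$. Write $e_{md}=F_m(u_1,\ldots,u_n)$, and choose $D_lF_m$ as in \eqref{e:D} for the variables $u_l$. The element
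\[
\omega_m-\sum_lD_lF_m\big(u(x),u(y)\big)\,\xi_l
\]
is a cycle of $L_\alpha$ that lifts $\omega_m$. We have $\psi(u_l(x))=\psi(u_l(y))$ for every $l$. So $\psi$ sends this cycle to $-\sum_{l\in I}(\partial F_m/\partial u_l)\,\xi_l$. It follows that $N(B_\alpha)$ is the shift by $s$ of $R_\alpha/(\mathcal J)$, where $\mathcal J=\det(\partial F_m/\partial u_l)_{1\le m\le k,\ l\in I}$.

Identify $P_\alpha$ with $A_\beta$ by sending $e^{(i)}_{dj}$ to the $j$th elementary symmetric polynomial in the $i$th block of the $v$'s. By \eqref{e:product}, $F_m$ becomes $e_m(v)$ once $u_l=0$ for $l\notin I$. The Jacobian of $e_1(v),\ldots,e_k(v)$ with respect to $v$ is $\pm\Delta$, and that of the $u_l$, $l\in I$, is $\pm\Delta_\beta$. By the chain rule, $\mathcal J=\pm\delta_\beta$ in $R_\alpha$. Finally, $R_\alpha$ is free over $P_\alpha$ of graded rank $[\alpha]!$.
\end{proof}

Let $\bar P=P/(\Delta^2)$, and let $\bar P_+$ be its part of positive degree. For a finitely generated graded $P$-module $N$ define
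\[
\fr(N)=N\big/\{u\in N\mid\varphi(u)\in\bar P_+\text{ for all }\varphi\in\Hom_P(N,\bar P)\}.
\]
This is a finite-dimensional graded space, and $\fr$ respects direct sums and shifts.

\begin{lem}\label{l:fr}
The space $\fr(A_\beta/(\delta_\beta))$ is $\C$ in degree zero if $\beta=(1^k)$, and is zero otherwise.
\end{lem}
\begin{proof}
The ring $A_\beta$ is free over $P$. The divided difference operator
\[
\tau:A_\beta\to P,\qquad\tau(g)=\sum_{\sigma\in\Sn_k/\Sn_\beta}\sigma(g/\delta_\beta),
\]
gives a perfect pairing $(c,g)\mapsto\tau(cg)$, see \cite{De}. So every $P$-linear map $A_\beta\to\bar P$ has the form $g\mapsto\tau(cg)\bmod\Delta^2$ with $c\in A_\beta$. It vanishes on $\delta_\beta A_\beta$ if and only if $c\delta_\beta\in\Delta^2A_\beta$, that is, $c\in\delta_\beta\Delta_\beta^2A_\beta$. The elements of $\Hom_P(A_\beta/(\delta_\beta),\bar P)$ are therefore the maps
\[
g\longmapsto\sum_{\sigma\in\Sn_k/\Sn_\beta}\sigma(c'\Delta_\beta^2\,g)\bmod\Delta^2,\qquad c'\in A_\beta .
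\]
If $\beta\ne(1^k)$, then $\Delta_\beta$ has positive degree and all values lie in $\bar P_+$. If $\beta=(1^k)$, these maps send elements of positive degree into $\bar P_+$, and the map with $c'=1$ sends $1$ to $k!\notin\bar P_+$.
\end{proof}

\begin{thm}\label{t:rect}
Let $n=dk$ with $k\ge2$. For every $w\in\Sn_n$,
\[
\phi^{(d^k)}(K_w)=q^{-n}\dim_q\fr\big(N(B_w)\big)\in\N[q].
\]
\end{thm}
\begin{proof}
The assignment $B\mapsto\fr(N(B))$ respects isomorphisms, direct sums and shifts. Its graded dimension therefore defines a linear form $\theta$ on $H_n$, which is a trace by Lemma \ref{l:rotate2}. By Lemmas \ref{l:N} and \ref{l:fr}, $\theta(K_\alpha)$ equals $q^n[\alpha]!$ if $\alpha=(d^k)$, and is zero otherwise. By \eqref{e:par} the trace $q^n\phi^{(d^k)}$ has the same values, so $\theta=q^n\phi^{(d^k)}$ by Proposition \ref{p:values}. Thus $\phi^{(d^k)}(K_w)$ has nonnegative integer coefficients. It is a polynomial in $q$, being an integral combination of the polynomials $\chi^\la(K_w)$.
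\end{proof}

\begin{rem}
The numbers $\kappa_d(\la)$, $d\ge1$, together determine $\la$. However, the filtrations of Section 3 for different $d$ live at different values of $t$, and our argument uses only one of them at a time. This is why it does not reach a general partition with three parts.
\end{rem}

\end{document}
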